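\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Kibble-Zurek behavior at higher-order band crossings:\\ exact scaling functions and the disorder threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kibble-Zurek (KZ) mechanism assigns a time and a length to a slow passage through a critical point. For Chern transitions at a band crossing of order $p$, simulations have found the length $\tau^{1/2p}$ in the Berry curvature and, for $p=2$, in the pattern that weak disorder imprints on the local Chern marker. Here $\tau$ is the quench time. The underlying exponent $\nu=1/p$ violates the Harris criterion, which raises the question of when the real-space law is true. We answer it analytically for the checkerboard lattice and for isotropic crossings of every order $p\ge2$. Disorder of strength $W$ sets a threshold $\tau_*=W^{-2p/(p-1)}$. For $1\ll\tau\le\tau_*^{1-\eta}$, with any $\eta>0$, we prove that the marker converges to a Gaussian field on the KZ scales, and we give its covariance in terms of Landau-Zener amplitudes. This regime includes disorder much larger than the gap at freeze-out. For $\tau\gg\tau_*$ and smoothly distributed disorder, we prove that the clean KZ time and length cannot both survive: the response time and the integrated correlation length of a local probe obey $t_{\rm f}\,\ell\gtrsim W\tau$. The threshold exponent is therefore sharp, and for the checkerboard lattice $\tau_*=W^{-4}$.
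\end{abstract}

\maketitle

\section{Introduction}

A system driven through a continuous phase transition falls out of equilibrium, because its relaxation time diverges. For a linear ramp of duration $\tau$, the Kibble-Zurek (KZ) mechanism \cite{Kibble,Zurek} predicts that this happens on a time scale $t_{\rm f}\sim\tau^{z\nu/(1+z\nu)}$ and a length scale $\xi\sim\tau^{\nu/(1+z\nu)}$, where $\nu$ and $z$ are the equilibrium exponents. In its strong form, the prediction is that correlation functions have a limit when expressed in these units \cite{Chandran}.

Chern transitions have no local order parameter, but both scales appear in them. In a clean lattice each momentum undergoes a Landau-Zener transition \cite{Damski,Liou}. The time scale can be read from the Hall response \cite{Hu,Kuo} and the length scale from the Berry curvature \cite{Chen17,Chen19}. Ul\v{c}akar, Mravlje and Rejec made the length visible in real space \cite{UMR}. They added weak disorder, computed the local Chern marker (LCM) \cite{Prodan,Bianco}, and found KZ scaling of its inhomogeneities at a Dirac point. They also interpreted the ground-state pattern as a superposition of single-impurity responses. The method was later carried over to one dimension \cite{SunDengLi}.

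Yuan, Zhang, Chen and Nie went beyond Dirac points \cite{Yuan}. For the quadratic crossing of the checkerboard lattice they fitted $\nu\simeq1/2$, $t_{\rm f}\sim\tau^{1/2}$ and $\xi\sim\tau^{1/4}$, using both the Berry curvature and the LCM. For clean crossings of order $p$ they fitted $\nu\simeq1/p$ and $\xi\sim\tau^{1/2p}$. More recent work has reached larger Dirac systems with striped disorder \cite{Repse} and has examined the transition driven by strong disorder \cite{Ulcakar26}. All of these real-space results are numerical, and we know of no derivation of the KZ law for the LCM. For $p\ge2$ there is also a difficulty of principle. The exponent $\nu=1/p$ violates the two-dimensional Harris criterion $\nu\ge1$ \cite{Harris,CCFS}, and relevant disorder is known to change KZ laws in other systems \cite{Dziarmaga}. The disorder that reveals the length should eventually destroy it.

In this work we prove the real-space law for every order $p\ge2$ and locate its end. The controlling parameter is
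\begin{equation}\label{g}
g=W^2\xi^{2p-2},
\end{equation}
where $W$ is the disorder strength and $\xi$ the clean length. Its square root compares the mean disorder in a patch of side $\xi$, which is $W/\xi$, with the energy $\xi^{-p}$. When $g$ is small we obtain the full scaling limit of the LCM, in the ground state (Theorem~\ref{T1}) and during the quench (Theorem~\ref{T2}). The error bounds control all orders in the disorder. When $g$ is large we prove an inequality between the freeze-out time and the correlation length that excludes the clean scaling (Theorem~\ref{T3}). The main text states the results and the appendices contain the proofs.

\section{Model}

We consider free fermions at half filling, with two orbitals in each cell $x\in\mathbb Z^2$. The single-particle Hamiltonian is
\begin{equation}
H=H_0+V,\qquad H_0=h+m\,b,\qquad V=W\sum_x\omega_xB_x .
\end{equation}
The operators $h$ and $b$ are translation invariant and have finite range, and $m$ is the control parameter. The $B_x$ are translates of a Hermitian operator supported on finitely many cells, with $\sum_xB_x=b$. Thus $V$ is a local random shift of $m$.

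The Bloch Hamiltonian is traceless, $H_0(k)=\bm d\cdot\bm\sigma$. For $|m|\le m_0$ its bands touch only at $m=0$ and at one momentum, which we take as the origin. Near that point
\begin{equation}\label{local}
h(k)=\operatorname{Re}\zeta(k)\,\sigma_x+\operatorname{Im}\zeta(k)\,\sigma_y+O(|k|^{p+1}),\qquad b(k)=\sigma_z+O(|k|),
\end{equation}
where $\zeta$ is a complex homogeneous polynomial of degree $p\ge2$ that vanishes only at $k=0$. Let $w$ be its winding number. We treat two families.

The first consists of all quadratic $\zeta$ with $w=\pm2$. It contains the checkerboard lattice \cite{Sun09} in the form used in Ref.~\cite{Yuan},
\begin{equation}
H_0=-4J\cos\tfrac{k_x}{2}\cos\tfrac{k_y}{2}\,\sigma_x-m\sin\tfrac{k_x}{2}\sin\tfrac{k_y}{2}\,\sigma_y-2J'(\cos k_x-\cos k_y)\,\sigma_z ,
\end{equation}
with disorder in the imaginary hopping. Expanding about $(\pi,\pi)$ and rotating the orbital basis gives Eq.~\eqref{local} with $\zeta=J'(k_x^2-k_y^2)\pm iJk_xk_y$. The sublattice phase that makes $H_0(k)$ periodic affects only the error terms.

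The second family consists of the isotropic crossings $\zeta\propto(k_x+ik_y)^p$, for which $w=p$. One lattice example is $d_x+id_y=(\sin k_x+i\sin k_y)^p$ and $d_z=m+(2-\cos k_x-\cos k_y)^p$.

The $\omega_x$ are bounded, independent and identically distributed in an $L\times L$ supercell, with mean zero and variance one. The supercell is repeated periodically, so commutators with the position operator are well defined. We allow $\xi\le L\le\xi^M$ for any fixed $M$. This includes sizes far beyond the distance that a signal travels during a quench.

The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds whose constants do not depend on $\xi$, $W$, $L$ or the disorder sample. For example, $|\bm d|\asymp|k|^p+|m|$. Disorder averages are written $\EE$. We put $\Delta=\xi^{-p}$, so that $\sqrt g=W/(\xi\Delta)$, and we write $P^\perp=1-P$ for any projector $P$.

\section{Ground state}

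In this section $\xi=|m|^{-1/p}$, and hence $\Delta=|m|$. Momenta in units of $1/\xi$ are written $K=\xi k$.

\subsection{Perspective I: Clean system}

We first recall the clean scaling \cite{Chen17,Chen19}. As $m\to0$, the occupied projector $P_0(K/\xi)$ tends to
\begin{equation}\label{Pstatic}
\cP(K)=\frac{1-\bm n\cdot\bm\sigma}{2},\qquad
\bm n=\frac{(\operatorname{Re}\zeta,\operatorname{Im}\zeta,\sgn m)}{\sqrt{1+r^2}},\qquad r=|\zeta(K)| .
\end{equation}
The Berry curvature $F=i\tr P_0[\partial_1P_0,\partial_2P_0]$ behaves as $\xi^2\cF(K)$, with
\begin{equation}\label{F}
\cF\,d^2K=-\tfrac12\,dn_z\wedge d\phi,\qquad\phi=\arg\zeta(K).
\end{equation}
Its peak therefore has width of order $|m|^{1/p}$, which gives $\nu=1/p$. The Chern number is $\bar C+\frac w2\sgn m$ for a constant $\bar C$.

\subsection{Perspective II: Disordered system}

For an occupied projector $P$, the LCM is \cite{Prodan,Bianco}
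\begin{equation}\label{LCM}
c(x)=2\pi i\tr\langle x|P[\partial_1P,\partial_2P]|x\rangle,\qquad\partial_jA=-i[x_j,A],
\end{equation}
with the trace taken over the two orbitals. Without disorder it equals the Chern number $C$ of the state. As in Refs.~\cite{UMR,Yuan}, the real-space length $\xi_r$ is the first radius at which the angular average of $\Cov(c(x),c(0))$ is no longer positive. For this average, $c$ is taken constant on each cell.

The scaling limit is built from a single response function. Let a prime denote evaluation at $K'=K+Q$. The linear response of $\cP$ to the perturbation $\sigma_z e^{iQ\cdot x/\xi}$ is
\begin{equation}\label{Ystatic}
Y=-\frac{\cP'^\perp\sigma_z\cP+\cP'\sigma_z\cP^\perp}{\sqrt{1+r^2}+\sqrt{1+r'^2}} .
\end{equation}
We define
\begin{equation}\label{X}
X(Q)=\frac{i}{2\pi}\int_{\mathbb R^2}\tr\,Y\big(d\cP\wedge d\cP+d\cP\wedge d\cP'+d\cP'\wedge d\cP'\big),
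\end{equation}
where $d\cP\wedge d\cP'=(\partial_1\cP\,\partial_2\cP'-\partial_2\cP\,\partial_1\cP')\,d^2K$. We also define
\begin{equation}\label{Gamma}
\Gamma_\Lambda(R)=\frac1{\Lambda^2}\sum_{Q\in2\pi\mathbb Z^2/\Lambda}|X(Q)|^2e^{iQ\cdot R},\qquad
\Gamma_\infty(R)=\int\frac{d^2Q}{(2\pi)^2}|X(Q)|^2e^{iQ\cdot R}.
\end{equation}

\begin{theorem}\label{T1}
Let $m\to0$ from one side, with $0<g\le\xi^{-\eta}$ for a fixed $\eta>0$ and with $L/\xi\to\Lambda\in[1,\infty]$. Discard from the averages a set of samples whose probability is smaller than any power of $1/\xi$. For the remaining samples $H$ is gapped, and the following statements hold.

(i) The marker is $c(x)=C+c_1(x)+c_{\rm rem}(x)$, where $c_1$ is linear in the disorder and $(\EE\,c_{\rm rem}^2)^{1/2}\lesssim g(\log\xi)^{A}$ for some constant $A$.

(ii) As a function of $R=x/\xi$, the field $(c-C)/\sqrt g$ converges in finite-dimensional distributions to the centered Gaussian field with covariance $\Gamma_\Lambda$. Its covariance converges to $\Gamma_\Lambda(R)$ locally uniformly, and $0<\Gamma_\Lambda(0)<\infty$.

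(iii) For $\Lambda=\infty$, the angular average of $\Gamma_\infty$ changes sign. Let $R_1$ be its first zero and $R_2$ the infimum of the radii at which it is negative. Then
\begin{equation}\label{xir}
0<R_1\le\liminf\xi_r/\xi\le\limsup\xi_r/\xi\le R_2<\infty .
\end{equation}
\end{theorem}

The normalized autocorrelation function thus tends to $\Gamma_\Lambda(R)/\Gamma_\Lambda(0)$. This limit depends on neither the strength nor the distribution of the disorder, and it depends on the lattice only through $\zeta$. Part (iii) gives $\xi_r\asymp|m|^{-1/p}$. The sign change has a topological origin. A uniform shift of $m$ cannot change the Chern number, so $X(0)=0$ and the covariance has zero total weight. The constancy of the mean marker under weak disorder is discussed in Ref.~\cite{Oliveira}.

\section{Quench dynamics}

We now set $m(t)=f(t/\tau)$. The function $f$ is smooth and nondecreasing, with $|f|\le m_0$. It equals $u$ for $|u|\le u_1$ and is constant for $u\le-u_0$. The system starts in its ground state during the constant stage, and $P(t)$ is the evolved projector. The ramp of Ref.~\cite{Yuan} starts abruptly, whereas our proofs use the smooth start. The scales are now
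\begin{equation}
\xi=\tau^{1/2p},\qquad\Delta=\tau^{-1/2},\qquad s=t/\sqrt\tau,\qquad g=(\tau/\tau_*)^{1-1/p},\qquad\tau_*=W^{-2p/(p-1)} .
\end{equation}

\subsection{Perspective I: Clean system}

In the variables $K$ and $s$, the Hamiltonian $H_0/\Delta$ tends to $\cH=\operatorname{Re}\zeta\,\sigma_x+\operatorname{Im}\zeta\,\sigma_y+s\sigma_z$. Appendix~\ref{appA} shows that the lattice state and its momentum derivatives converge to the Landau-Zener solution \cite{Zener,Vitanov},
\begin{equation}\label{LZ}
\cP(K,s)=|\psi\rangle\langle\psi|=\frac{1-\bm n\cdot\bm\sigma}2,\qquad
\psi=e^{-\pi r^2/8}\begin{pmatrix}D_{-ir^2/2}(-(1+i)s)\\[2pt]-\frac{1+i}{2}\,\zeta\,D_{-1-ir^2/2}(-(1+i)s)\end{pmatrix},
\end{equation}
where $D$ is the parabolic cylinder function.

\subsubsection{Freeze-out time $t_{\rm f}$}

The Hall response used in Refs.~\cite{Hu,Kuo,Yuan} weights the curvature of each instantaneous band by its occupation. For two bands it is
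\begin{equation}
\tilde\Sigma_{xy}=\bar C+\frac w2\sgn m-\frac1\pi\int F_{\rm inst}\,n_{\rm exc}\,d^2k ,
\end{equation}
where $F_{\rm inst}$ is the curvature of the lower band and $n_{\rm exc}$ the excitation probability. For fixed $s\ne0$ we have $|F_{\rm inst}|\lesssim\xi^2(1+|K|)^{-2}$, and Lemma~\ref{L1} gives $n_{\rm exc}\lesssim(1+|K|)^{-2p}$. We may therefore take the limit under the integral. The result is the pullback of a rotation-invariant form by the map $K\mapsto\zeta$, which has degree $w$. Hence, locally uniformly in $s\neq0$,
\begin{equation}
\tilde\Sigma_{xy}\to\bar C+\frac w2S(s),\qquad S(s)=-s\int_0^\infty\frac{\langle\psi|\cH|\psi\rangle}{(s^2+r^2)^2}\,r\,dr .
\end{equation}
The function $S$ is the same for every order $p$ and every anisotropy.

To find its limiting values, put $r=|s|y$. As $|s|\to\infty$ each fixed $y>0$ is adiabatic, so $S(\pm\infty)=\pm1$. As $s\to0$ the state at fixed $y$ is still spin up, so $S\to-\int_0^\infty y(1+y^2)^{-2}dy=-1/2$. Thus $S$ changes sign at a positive value of $s$. The Hall response crosses its midpoint $\bar C$ at a time $t_{\rm f}\asymp\tau^{1/2}$, and the limiting values of $t_{\rm f}/\sqrt\tau$ are zeros of $S$.

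\subsubsection{Unfrozen correlation length $\xi_k(t_{\rm f})$}

The curvature of the evolving state satisfies $\xi^{-2}F(K/\xi,t)\to\cF(K,s)$ locally uniformly. Here $\cF$ is given by Eq.~\eqref{F} with $n_z=1-2|\psi_\uparrow|^2$. Equation~\eqref{kernelbounds} below gives the uniform bound $\xi^{-2}|F|\lesssim(1+|K|)^{-2}$. The limiting profile is continuous and has nonzero total flux $-\pi w$. Its radial peak thus has a finite, nonzero width in $K$. The inverse width in $k$ is $\xi_k\asymp\tau^{1/2p}$ at every fixed $s$.

\subsection{Perspective II: Disordered system}

Let $\mathcal U(s,s')$ be the propagator of $\cH$. The static response in Eq.~\eqref{Ystatic} is replaced by
\begin{equation}\label{Ydyn}
Y(s)=-i\int_{-\infty}^s\mathcal U'(s,s')\,\big[\sigma_z\cP(s')-\cP'(s')\sigma_z\big]\,\mathcal U(s',s)\,ds' .
\end{equation}
Inserting Eqs.~\eqref{LZ} and \eqref{Ydyn} into Eqs.~\eqref{X} and \eqref{Gamma} defines $X(Q,s)$ and $\Gamma_\Lambda(R,s)$.

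\begin{theorem}\label{T2}
Let $\tau\to\infty$ with $0<g\le\xi^{-\eta}$ for a fixed $\eta>0$ and with $L/\xi\to\Lambda\in[1,\infty]$. At $t=s\sqrt\tau$, for every real $s$, statements (i)--(iii) of Theorem~\ref{T1} hold with covariance $\Gamma_\Lambda(R,s)$ and with $C$ the initial Chern number. No samples need to be discarded. In addition,
\begin{equation}\label{close}
\EE\|P(t)-P_0(t)\|\lesssim\sqrt g\,(\log\xi)^A ,
\end{equation}
and $\Gamma_\Lambda(0,s)\to0$ as $s\to-\infty$.
\end{theorem}

The condition on $g$ is equivalent to $\tau\le\tau_*^{1-\eta'}$ for some $\eta'>0$. For the checkerboard lattice it allows $W$ almost as large as $\tau^{-1/4}$. This is far above the gap $\tau^{-1/2}$ at freeze-out, so $V$ is not a small perturbation in norm.

\subsubsection{Freeze-out time $t_{\rm f}$}

The limiting statistics of the marker depend on time only through $t/\sqrt\tau$. This dependence is nontrivial, since the variance is positive for every $s$ and vanishes as $s\to-\infty$. The real-space time scale is therefore $\tau^{1/2}$ for all $p$. Equation~\eqref{close} shows in addition that the occupation of any single-particle state follows its clean value throughout this window.

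\subsubsection{Unfrozen correlation length $\xi_r(t_{\rm f})$}

Equation~\eqref{xir} gives
\begin{equation}
\xi_r(s\sqrt\tau)\asymp\tau^{1/2p}
\end{equation}
for every fixed $s$. This includes $s=0$, where the clean ground-state length is infinite. For $p=2$ it establishes the exponent $1/4$ fitted in Ref.~\cite{Yuan}. For $p\ge3$ it provides the real-space law, which was not studied there. The theorem also fixes the amplitude of the pattern,
\begin{equation}
\operatorname{Var}c(x,t)\simeq\Gamma_\infty(0,s)\,W^2\tau^{1-1/p}.
\end{equation}
At fixed $W$, slower quenches thus produce stronger inhomogeneities as well as larger ones.

\section{Breakdown at slower quenches}

The growing amplitude suggests that the scaling ends near $g=1$. We prove this with a dynamical form of the argument of Chayes, Chayes, Fisher and Spencer \cite{CCFS}. On a linear ramp, adding a constant to the disorder is equivalent to shifting time. A region can only resolve such a constant if it contains enough random variables.

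By a \emph{probe} we mean $O_x(t)=\Phi(A_x(t))$. Here $A_x$ is either the LCM or the occupation of a fixed normalized state translated to $x$. The function $\Phi$ satisfies $|\Phi|\le1$. It may depend on $\tau$ and $W$, provided that its Lipschitz constant is bounded by a power of $\tau$. The integrated correlation length of the probe is defined by
\begin{equation}
\ell(t)^2=\sum_{x\in\text{supercell}}\Cov\big(O_x(t),O_0(t)\big)\le L^2 .
\end{equation}

\begin{theorem}\label{T3}
Suppose that $\omega_x$ has a compactly supported $C^1$ density $\varpi$ with finite Fisher information $I=\int\varpi'^2/\varpi$. Let $1/\tau\le W\le W_0$, where $W_0$ is a small constant of the model. For every probe, every $N$, and all $-u_1\tau/8\le t<t'\le u_1\tau/8$,
\begin{equation}\label{ineq}
\big|\EE O_0(t')-\EE O_0(t)\big|\le\frac{\sqrt I}{W\tau}\int_t^{t'}\ell(t'')\,dt''+O(\tau^{-N}).
\end{equation}
\end{theorem}

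If the mean of a probe changes by a finite amount within a time $t_{\rm f}$, then at some moment in that interval
\begin{equation}
t_{\rm f}\,\ell\gtrsim W\tau .
\end{equation}
The clean scales give $t_{\rm f}\,\xi=W\tau/\sqrt g$, so they violate this bound when $g\to\infty$. We draw three consequences.

First, take $L/\xi$ bounded. Then $\ell\le L$, and for $g\to\infty$ the mean of every probe is asymptotically constant on any bounded interval of $s$. For $g\le\xi^{-\eta}$, Theorem~\ref{T2} shows that the probe $\min\{1,(c-C)^2/g\}$ has a limiting mean that does depend on $s$. The same finite-size KZ scaling thus holds for $\tau\le\tau_*^{1-\eta}$ and fails for $\tau\gg\tau_*$. The exponent $2p/(p-1)$ in $\tau_*$ cannot be improved.

Second, for any allowed $L$, a probe that responds on the time scale $\tau^{1/2}$ must reach $\ell\gtrsim W\tau^{1/2}$. For $\tau\gg\tau_*$ this is much longer than $\tau^{1/2p}$.

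Third, any power laws $t_{\rm f}\sim\tau^{a}$ and $\ell\sim\tau^{a'}$ that hold at fixed $W$ as $\tau\to\infty$ must satisfy $a+a'\ge1$. For exponents of KZ form this is the Harris bound $\nu\ge1$. The values $1/2$ and $1/4$ of the checkerboard lattice therefore describe an intermediate regime. The disorder amplitude $0.05$ used in Ref.~\cite{Yuan} corresponds to $\tau_*$ of order $10^5$, up to constants that we do not track. This is well above the quench times $10$ and $100$ of the marker profiles shown there.

\section{Summary}

We have derived the KZ behavior of Chern transitions at quadratic and higher-order band crossings, in momentum space and in real space. Below the threshold $\tau_*=W^{-2p/(p-1)}$, the LCM is asymptotically a Gaussian field with time scale $\tau^{1/2}$, length scale $\tau^{1/2p}$ and the covariance in Eq.~\eqref{Gamma}. Above the threshold, the inequality in Eq.~\eqref{ineq} rules out this pair of scales.

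Several questions remain open. Theorem~\ref{T2} concerns the KZ window $t=O(\sqrt\tau)$ and does not describe much later times or the crossover at $g\sim1$. It applies to any bounded disorder, including the box distribution, while Theorem~\ref{T3} needs a smooth density. For $L\gg\xi$, Theorem~\ref{T3} constrains the integrated length $\ell$ and not the zero crossing $\xi_r$. It also does not determine the exponents that take over beyond $\tau_*$. The marginal Dirac case $p=1$ is outside our analysis.

\appendix

\section{Adiabatic estimates for the clean lattice}\label{appA}

We use the superadiabatic expansion in the following form \cite{Nenciu}. Let $H(t)$ be bounded, self-adjoint and smooth in $t$, with a gap at zero energy and negative spectral projector $\Pi_0(t)$. There are unique operators $\Pi_n(t)$, $n\ge1$, such that
\begin{equation}\label{nenciu}
[H,\Pi_{n+1}]=i\dot\Pi_n,\qquad\Pi_n=\sum_{j=0}^n\Pi_j\Pi_{n-j}.
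\end{equation}
The first relation fixes the blocks that are off diagonal with respect to $\Pi_0$, and the second fixes the diagonal blocks. Each $\Pi_n(t)$ is given by contour integrals of resolvents and of the first $n$ derivatives of $H$ at the same time $t$. For $n\ge1$ it vanishes while $H$ is constant. If $P$ starts from $\Pi_0$ during such a stage, unitarity gives
\begin{equation}\label{nenciu2}
\Big\|P(t)-\sum_{n\le N}\Pi_n(t)\Big\|\le\int^t\|\dot\Pi_N\|\,dt' .
\end{equation}

Fix $s_0>0$ and consider $-(u_0+1)\tau\le t\le s_0\sqrt\tau$. With $m_-=\max(-m,0)$, define
\begin{equation}
\rho=|k|+\xi^{-1},\qquad E=\rho^p+m_-,\qquad T=\tau(\Delta+m_-).
\end{equation}
Both $E$ and $T$ are nonincreasing in time, and $TE\ge E/\Delta\ge1$. We write $Z=\cO(a)$ if $\|\partial_t^jZ\|\lesssim aT^{-j}$ for every $j\ge0$, with constants that may depend on $j$. The symbol $\partial$ stands for $\partial_1$ or $\partial_2$, which act as momentum derivatives. Equation~\eqref{local} and the form of the ramp give
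\begin{equation}\label{basic}
H_0=\cO(E),\qquad\partial H_0=\cO(E/\rho),\qquad\int^t\frac{dt'}{T(TE)^N}\lesssim(TE)^{-N}\quad(N\ge1).
\end{equation}
Call a time \emph{outer} if $E\ge A_0\Delta$, with $A_0$ a large constant. The outer times form an initial interval on which $|\bm d|\asymp E$. The remaining times fill an interval of length $\lesssim1/\Delta$ on which $E\asymp\Delta\asymp1/T$.

\begin{lemma}\label{L1}
The clean state satisfies $P_0=\cO(1)$. At outer times, $P_0-\Pi_0=\cO(1/TE)$.
\end{lemma}

\begin{proof}
At outer times, inverting $[H_0,\cdot\,]$ on an off-diagonal block is division by $\pm2|\bm d|$. Induction in Eq.~\eqref{nenciu} gives $\Pi_n=\cO((TE)^{-n})$. By Eqs.~\eqref{nenciu2} and \eqref{basic}, the remainder after order $N$ has norm $\lesssim(TE)^{-N}$. Its equation of motion shows that each time derivative costs at most a factor $E$. Its $j$th derivative is thus $\lesssim T^{-j}(TE)^{j-N}$, and we take $N>j$. At the remaining times $E\asymp1/T$, and $P_0=\cO(1)$ follows directly from the equation of motion.
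\end{proof}

Put $e(k,t)=-\tr H_0P_0=\cO(E)$. For $A_0$ large, Lemma~\ref{L1} gives $e\gtrsim E$ at outer times and $|e|\lesssim\Delta$ at the others. Let $\cL Z=i\dot Z-[H_0,Z]$. This operator is a derivation and $\cL P_0=0$, so it preserves the four blocks defined by $P_0$.

We divide the Brillouin zone into shells. Let $\chi_0$ project on $\xi|k|\le1$ and $\chi_j$ on $2^{j-1}<\xi|k|\le2^j$. There are $\lesssim\log\xi$ shells, and their projectors commute with $\cL$.

\begin{lemma}\label{L2}
Let $Z$ connect two shells, or two single momenta, and let $E$ be the larger of their two energy weights. Suppose that $Z$ is off diagonal with respect to $P_0$ and is stationary during the initial stage. If $\cL Z=\cO(aE)$ with $a$ independent of time, then $Z=\cO(a)$.
\end{lemma}

\begin{proof}
By taking adjoints we may assume $Z=P_0^\perp ZP_0$. With $G=[\dot P_0,P_0]=\cO(1/T)$, the equation of motion gives $H_0=e(P_0^\perp-P_0)+iG$. On this block, therefore,
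\begin{equation}
\cL=i\nabla-\cS,\qquad\nabla Z=\dot Z-[G,Z],\qquad\cS Z=eZ+Ze ,
\end{equation}
and both $\nabla$ and $\cS$ preserve the block.

Suppose first that $E\ge A_1\Delta$ with $A_1\gg A_0$. Then $e\gtrsim E$ on the higher shell, while $e$ is bounded below by a fixed multiple of $-\Delta$ on the other. The formula $\cS^{-1}Z=\int_0^\infty\exp(-ue)Z\exp(-ue)\,du$ gives $\|\cS^{-1}\|\lesssim1/E$. Since $e=\cO(E)$, the map $\cS^{-1}$ takes $\cO(a')$ to $\cO(a'/E)$. Define
\begin{equation}
Z_0=-\cS^{-1}\cL Z,\qquad Z_{n+1}=i\cS^{-1}\nabla Z_n=\cO\big(a(TE)^{-n-1}\big).
\end{equation}
The difference $Z-\sum_{n\le N}Z_n$ vanishes initially, and $\cL$ maps it to $-i\nabla Z_N$. By unitarity and Eq.~\eqref{basic}, its norm is $\lesssim a(TE)^{-N}$. Its derivatives are bounded as in Lemma~\ref{L1}. Hence
\begin{equation}\label{lead}
Z=-\cS^{-1}\cL Z+\cO(a/TE).
\end{equation}
The times with $E<A_1\Delta$ fill an interval of length $\lesssim1/\Delta$. Direct integration of the equation preserves the bound there.
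\end{proof}

Let $Y_{\rm lat}(k',k)$ be the first-order change of the projector under the perturbation $\sum_xe^{i(k'-k)\cdot x}B_x$. The symbol $B(k',k)$ of this perturbation is smooth, with $B(0,0)=\sigma_z$. Both $\partial P_0$ and $Y_{\rm lat}$ are off diagonal, because they are first variations of a projector. They satisfy
\begin{equation}\label{lineq}
\cL\,\partial P_0=[\partial H_0,P_0],\qquad\cL Y_{\rm lat}=BP_0(k)-P_0(k')B .
\end{equation}
Write $\rho_>$ and $\rho_<$ for the larger and smaller of $\rho(k)$ and $\rho(k')$. Lemma~\ref{L2} gives
\begin{equation}\label{kernelbounds}
\partial P_0=\cO(1/\rho),\qquad Y_{\rm lat}=\cO(\rho_>^{-p}).
\end{equation}

We now take the scaling limit along any convergent sequences of $K$ and $K'$. The functions $P_0$, $\xi^{-1}\partial P_0$ and $\Delta Y_{\rm lat}$ are bounded, and their $s$ derivatives are $\lesssim(1+|s|)^{-1}$. By the Arzel\`a-Ascoli theorem they have subsequential limits. These solve the equations with $H_0/\Delta$ replaced by $\cH$ and $B$ by $\sigma_z$.

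The limits are unique. By Lemma~\ref{L1}, any limit of $P_0$ tends to spin up as $s\to-\infty$, so it is Eq.~\eqref{LZ}. For the other two functions, the difference of two limits is an off-diagonal solution of the homogeneous equation, and so has constant norm. If it were nonzero, its derivative would grow like $|s|$, contrary to the bound. The convergence is therefore locally uniform, and the second limit is $\partial_K\cP$. By Eq.~\eqref{lead} the third limit is $O(1/|s|)$ as $s\to-\infty$. Integrating Eq.~\eqref{lineq} identifies it with Eq.~\eqref{Ydyn}.

For the ground state we put $E=\rho^p$ and drop all time derivatives. Lemma~\ref{L2} then reduces to the bound on $\cS^{-1}$. Equation~\eqref{kernelbounds} still holds, and the limits are Eqs.~\eqref{Pstatic} and \eqref{Ystatic}.

\section{Expansion of the local Chern marker in the disorder}\label{appB}

This appendix proves statement (i) of Theorems~\ref{T1} and \ref{T2}, together with Eq.~\eqref{close}. Within it, the symbols $\lesssim$ and $\cO$ may also hide fixed powers of $\log\xi$.

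\emph{Size of the disorder between shells.} Write $\omega_x=\sum_q\hat\omega_qe^{iq\cdot x}$, with $q$ in the Brillouin zone and in $2\pi\mathbb Z^2/L$. Put $\kappa_{jl}=2^{\max(j,l)}$. Only the modes with $|q|\le2\kappa_{jl}/\xi$ contribute to $\chi_jV\chi_l$. In this block we may therefore replace $\omega_x$ by
\begin{equation}
\omega_x^{(\kappa)}=\sum_{|q|\le2\kappa/\xi}\hat\omega_qe^{iq\cdot x},\qquad\kappa=\kappa_{jl}.
\end{equation}
This is a linear combination of independent bounded variables. The sum of its squared coefficients is the number of retained modes divided by $L^2$. Since $L\ge\xi$, that sum is at most a constant times $(\kappa/\xi)^2$. Define
\begin{equation}
\Theta=1+\max_{\kappa,x}\frac\xi\kappa\,|\omega_x^{(\kappa)}|,\qquad\epsilon=\sqrt g\,\Theta .
\end{equation}
Hoeffding's inequality \cite{Hoeffding} and a union bound give $\Pr(\Theta>1+y)\lesssim L^2e^{-c_0y^2}$ with $c_0>0$. Every moment of $\Theta$ is thus bounded by a power of $\log\xi$. The operators $B_x$ and $\partial B_x$ have finite support, and $W/\xi=\sqrt g\,\Delta$. For every sample, therefore,
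\begin{equation}\label{Vblock}
\|\chi_jV\chi_l\|+\|\chi_j\,\partial V\chi_l\|\lesssim\epsilon\,\Delta\,\kappa_{jl}.
\end{equation}

\emph{Bounds at each order.} Say that $Z\in\cC_\pm(a)$ if $\chi_jZ\chi_l=\cO(a\kappa_{jl}^{\pm1})$ for all $j$ and $l$. We have $\kappa_{ji}\kappa_{il}\ge\kappa_{jl}$ and $\kappa_{ji}/\kappa_{il}\le\kappa_{jl}$. Summing over the intermediate shell gives the product rules
\begin{equation}
\cC_-(a)\,\cC_-(a')\subset\cC_-(aa'),\qquad
\cC_+(a)\,\cC_-(a')\subset\cC_+(aa'),\qquad
\cC_-(a')\,\cC_+(a)\subset\cC_+(aa').
\end{equation}
Multiplication by $P_0$ preserves both classes, and multiplication by $\partial P_0$ costs a factor $\xi$. Because $p\ge2$, we have $\Delta\kappa_{jl}\lesssim E/\kappa_{jl}$. Lemma~\ref{L2} therefore turns a source in $\cC_+(a\Delta)$ into an off-diagonal solution in $\cC_-(a)$.

Let $P_n$ be the $n$th Taylor coefficient in $\lambda$ of the state for $H_0+\lambda V$. The equation of motion and the identity $P^2=P$ give
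\begin{equation}\label{rec}
\cL P_n=[V,P_{n-1}],\qquad P_n-P_0P_n-P_nP_0=\sum_{i=1}^{n-1}P_iP_{n-i}.
\end{equation}
The left side of the second relation equals $P_0^\perp P_nP_0^\perp-P_0P_nP_0$, so it determines the diagonal blocks. We claim that for $n\ge1$
\begin{equation}\label{Pn}
P_n\in\cC_-(\epsilon^n),\qquad\partial P_n\in\cC_-(\xi\epsilon^n).
\end{equation}
Assume this at all lower orders. By Eq.~\eqref{Vblock}, $[V,P_{n-1}]\in\cC_+(\epsilon^n\Delta)$. Lemma~\ref{L2} then bounds the off-diagonal blocks of $P_n$, and the product rules bound the diagonal blocks. Applying $\partial$ to Eq.~\eqref{rec} gives
\begin{align}
\cL\,\partial P_n&=[\partial H_0,P_n]+[\partial V,P_{n-1}]+[V,\partial P_{n-1}],\\
P_0^\perp(\partial P_n)P_0^\perp-P_0(\partial P_n)P_0&=(\partial P_0)P_n+P_n\,\partial P_0+\sum_{i=1}^{n-1}\partial(P_iP_{n-i}).
\end{align}
The blocks on the right of the first line are $\cO(\xi\epsilon^nE/\kappa_{jl})$. The right side of the second line lies in $\cC_-(\xi\epsilon^n)$. A second use of Lemma~\ref{L2} completes the induction.

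A state in a single cell satisfies $\|\chi_l|x\rangle\|\lesssim2^l/\xi$. Summing Eq.~\eqref{Pn} over shells gives
\begin{equation}\label{onsite}
\|P_n\|\lesssim\epsilon^n,\qquad\|\partial P_n|x\rangle\|\lesssim\epsilon^n .
\end{equation}
These bounds also hold for $n=0$, because $\int\rho^{-2}d^2k$ is logarithmic in $\xi$.

\emph{Remainder during the quench.} The remainder $R_N=P-\sum_{n\le N}P_n$ obeys
\begin{equation}
i\dot R_N-[H,R_N]=[V,P_N],\qquad
i\,\partial\dot R_N-[H,\partial R_N]=[\partial H,R_N]+\partial[V,P_N].
\end{equation}
The initial gap is of order one. The resolvent expansion therefore gives $\|R_N\|+\|\partial R_N\|\lesssim W^{N+1}\le\epsilon^N$ at the start. The full evolution is unitary and lasts a time $\lesssim\tau$. Integrating the two equations in turn gives
\begin{equation}\label{rem}
\|R_N\|+\|\partial R_N\|\lesssim\tau^2\epsilon^N .
\end{equation}

Since $P\,\partial P=(\partial P)P^\perp$, the marker can be written as
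\begin{equation}
c(x)=2\pi i\tr\langle x|(\partial_1P)P^\perp(\partial_2P)-(\partial_2P)P^\perp(\partial_1P)|x\rangle .
\end{equation}
It is trilinear in $\partial_1P|x\rangle$, $P^\perp$ and $\partial_2P|x\rangle$. By Eq.~\eqref{onsite}, its terms of total order $n$ are $\lesssim\epsilon^n$. The term of order zero is the Chern number of $P_0(t)$, which is constant in time because $P_0(k,t)$ is a smooth homotopy \cite{DAlessio}. Since $g\le\xi^{-\eta}$, we can fix $N$ so large that $\tau^2g^{N/2}\le g$. Equation~\eqref{rem} then gives
\begin{equation}
|c(x)-C-c_1(x)|\lesssim g\,\Theta^{3N},\qquad\|P-P_0\|\lesssim\sqrt g\,\Theta^N .
\end{equation}
Taking moments proves statement (i) and Eq.~\eqref{close}.

\emph{Remainder in the ground state.} Discard the samples with $\Theta>\xi^{\eta/4}$. For the others $\epsilon\le\xi^{-\eta/4}$, and Eq.~\eqref{Vblock} gives $\big\||H_0|^{-1/2}V|H_0|^{-1/2}\big\|\lesssim\epsilon$. Let $\lambda_0$ equal $1/\epsilon$ divided by a sufficiently high power of $\log\xi$. For complex $|\lambda|\le\lambda_0$ and real $y$, a Neumann series gives
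\begin{equation}
\|(H_0+\lambda V-iy)^{-1}\|\lesssim(\Delta+|y|)^{-1}.
\end{equation}
In particular $H$ is gapped. Also $|\lambda|(\|V\|+\|\partial V\|)\lesssim1$. The representation of the projector as an integral of the resolvent over $y$ shows that $P(\lambda)$ and $\partial P(\lambda)$ are analytic in this disk, with norms $\lesssim\Delta^{-2}$. Cauchy's estimate gives $\|R_N\|+\|\partial R_N\|\lesssim\Delta^{-2}\epsilon^{N}$. The rest of the argument is unchanged. Since $|c_1|\lesssim\sqrt g\,\Theta$, the discarded samples do not affect the limiting distribution or covariance of $c_1/\sqrt g$.

\section{Extraction of the scaling function and the correlation length}\label{appC}

This appendix proves the remaining statements of Theorems~\ref{T1} and \ref{T2}.

\emph{Linear response.} Write $c_1(x)=W\sum_q\alpha(q)\hat\omega_qe^{iq\cdot x}$, and let $P_0'=P_0(k+q)$. The first variation of Eq.~\eqref{LCM} is
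\begin{equation}
\alpha(q)=\frac i{2\pi}\int_{\rm BZ}\tr\big(Y_{\rm lat}\,dP_0\wedge dP_0+P_0'\,dY_{\rm lat}\wedge dP_0+P_0'\,dP_0'\wedge dY_{\rm lat}\big).
\end{equation}
Integration by parts turns the second term into $\tr(Y_{\rm lat}\,dP_0\wedge dP_0')$ and the third into $\tr(Y_{\rm lat}\,dP_0'\wedge dP_0')$. This is the lattice form of Eq.~\eqref{X}. By Eq.~\eqref{kernelbounds} the integrand is $\lesssim\rho_<^{-2}\rho_>^{-p}$, so
\begin{equation}\label{dom}
\Delta\,|\alpha(Q/\xi)|\lesssim(1+|Q|)^{-p}\log(2+|Q|).
\end{equation}
Appendix~\ref{appA} and dominated convergence give $\Delta\,\alpha(Q/\xi)\to X(Q)$ locally uniformly. In particular $X$ is continuous. At $Q=0$ the matrix $Y$ is off diagonal and $d\cP\wedge d\cP$ is diagonal, so $X(0)=0$.

\emph{Covariance and Gaussian limit.} Independence of the $\omega_x$ gives
\begin{equation}
\EE\,c_1(x)c_1(0)=g\,\frac{\xi^2}{L^2}\sum_q|\Delta\,\alpha(q)|^2e^{iq\cdot x}.
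\end{equation}
The bound in Eq.~\eqref{dom} is square integrable for $p\ge2$, so this expression divided by $g$ converges to $\Gamma_\Lambda(x/\xi)$. By the same bound, each $\omega_y$ enters $c_1/\sqrt g$ with a coefficient $\lesssim\xi^{-1}\log^2\xi$. Lindeberg's central limit theorem therefore gives the Gaussian limit. By statement (i), $c_{\rm rem}/\sqrt g\to0$ in mean square, so both conclusions carry over to $c$. The bounds are uniform for $s\le s_0$, and $Y\to0$ as $s\to-\infty$. Hence $\Gamma_\Lambda(0,s)\to0$ in that limit.

\emph{The response does not vanish.} We compute $X$ at large $Q$ and fixed $s$. The equation of motion reads
\begin{equation}
2(\operatorname{Re}\zeta,\operatorname{Im}\zeta,0)\times\bm n=\partial_s\bm n-2s\,\hat z\times\bm n .
\end{equation}
By Eq.~\eqref{kernelbounds}, the right side is bounded and has gradient $O(1/|K|)$. Together with Lemma~\ref{L1}, this shows that $\bm n$ differs from $(\cos\phi,\sin\phi,0)$ by $O(|K|^{-p})$, and that the gradient of the difference is $O(|K|^{-p-1})$. Hence $\cF=O(|K|^{-p-2})$ is integrable. Equation~\eqref{lead} gives, for large $Q$,
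\begin{equation}\label{Ylarge}
Y=-\frac{\cP'^\perp\sigma_z\cP+\cP'\sigma_z\cP^\perp}{r+r'}+O\big((r+r')^{-2}\big).
\end{equation}
In the ground state the same facts follow from Eqs.~\eqref{Pstatic} and \eqref{Ystatic}.

For the first term of Eq.~\eqref{X} we use $i\,d\cP\wedge d\cP=\cF(\cP-\cP^\perp)\,d^2K$. Equation~\eqref{Ylarge} gives $\tr Y(\cP-\cP^\perp)\simeq(n_z-n_z')/(r+r')$. At fixed $K$ this is asymptotic to $n_z/|\zeta(Q)|$, and $|Q|^pY$ is uniformly bounded. Stokes' theorem gives
\begin{equation}
\int\cF\,n_z\,d^2K=\frac12\int dn_x\wedge dn_y=\frac{\pi w}2 .
\end{equation}
By dominated convergence the first term is asymptotic to $w/(4|\zeta(Q)|)$. The third term gives the same amount, from the region of fixed $K'$.

In the middle term we rescale $K$ by $|Q|$. The integrand is dominated by $(|K||K'|)^{-1}\max(|K|,|K'|)^{-p}$, which is integrable. We may therefore replace $\bm n$ and $\bm n'$ by their planar limits. With $\theta=\phi'-\phi$, these give
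\begin{equation}
d\cP\wedge d\cP'=\tfrac14e^{i\theta\sigma_z}\,d\phi\wedge d\phi',\qquad Y=-\frac{(1+e^{-i\theta\sigma_z})\sigma_z}{2(r+r')} .
\end{equation}
Taking the trace and adding the three terms, we find along every ray
\begin{equation}\label{tail}
X(Q)=\frac{w}{2|\zeta(Q)|}+X_\times(Q)+o(|Q|^{-p}),\qquad
X_\times(Q)=\frac1{8\pi}\int\frac{\sin\theta\;d\phi\wedge d\phi'}{r+r'} .
\end{equation}
The two leading terms are independent of $s$, continuous for $Q\ne0$, and homogeneous of degree $-p$. We show that they do not cancel.

For a quadratic crossing, regard the integrand of $X_\times$ as a function of $(K,K')\in\mathbb R^4$. It is homogeneous of degree $-4$ and integrable on the unit sphere. It is odd under $K'\to-K'$, because $\zeta$ is even and $\nabla\phi$ is odd. By homogeneity, its integral over $0<\log|K'-K|<1$ equals its integral over the unit sphere, which is zero. The first of these integrals is the angular integral of $X_\times$ at $|Q|=1$. The angular integral of $w/(2|\zeta|)$ is nonzero, so there is no cancellation.

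For an isotropic crossing, use complex momenta and put $K'/K=e^{u+i\gamma}$ and $\mathcal D=2\cosh u-2\cos\gamma$. Then $\theta=p\gamma$ and
\begin{equation}
|K|=\frac{|Q|e^{-u/2}}{\sqrt{\mathcal D}},\qquad|K'|=\frac{|Q|e^{u/2}}{\sqrt{\mathcal D}},\qquad
d^2K=\frac{|Q|^2}{\mathcal D^2}\,du\,d\gamma,\qquad d\phi\wedge d\phi'=\frac{p^2\sin\gamma}{|K||K'|}\,d^2K .
\end{equation}
One integration by parts in $\gamma$ gives
\begin{equation}
|\zeta(Q)|\,X_\times=-\frac{p^2}{8\pi}\int_{-\infty}^\infty\frac{du}{2\cosh(pu/2)}\int_0^{2\pi}\mathcal D^{p/2}\cos p\gamma\;d\gamma .
\end{equation}
For even $p$ this vanishes, since $\mathcal D^{p/2}$ is a trigonometric polynomial of degree $p/2$. For odd $p\ge3$, write $(1-y)^{p/2}=\sum_n\beta_ny^n$. The inner integral equals $2\pi e^{p|u|/2}\sum_n\beta_n\beta_{n+p}e^{-(2n+p)|u|}$, and so
\begin{equation}
|\zeta(Q)|\,|X_\times|\le\frac p2\sum_n|\beta_n\beta_{n+p}| .
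\end{equation}
Factoring $(1-y)^{p/2}=(1-y)^{(p-1)/2}(1-y)^{1/2}$ gives $\sum_n|\beta_n|\le2^{(p+1)/2}$. In terms of Euler's beta function, $|\beta_{n+p}|=\pi^{-1}\mathrm B(\frac p2+1,\frac p2+n)\le2^{1-p}/\pi$. Thus $|X_\times|$ is at most $1/\pi$ times the first term of Eq.~\eqref{tail}.

In both families the leading behavior of $X$ is nonzero on an open cone of directions. Such a cone contains a ray through infinitely many points of any square lattice. Hence $\Gamma_\Lambda(0)>0$ for every $\Lambda$.

\emph{The zero crossing.} The angular average of $\Gamma_\infty$ is continuous and is positive at the origin, so $R_1>0$. Since $|X|^2$ is bounded and continuous,
\begin{equation}
\lim_{a\downarrow0}\int\Gamma_\infty(R)\,e^{-a|R|^2}\,d^2R=|X(0)|^2=0 .
\end{equation}
If the angular average were nowhere negative, monotone convergence would force it to vanish identically. Thus $R_2<\infty$. Locally uniform convergence of the covariance now gives Eq.~\eqref{xir}.

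\section{Inequality between the freeze-out time and the correlation length}\label{appD}

We prove Theorem~\ref{T3}. For $0\le\mu\le u_1/4$, let $P^\mu(t)$ be the state obtained when every $\omega_x$ is replaced by $\omega_x+\mu/W$. Since $\sum_xB_x=b$, its Hamiltonian is $H(t)+\mu b$. We compare it with $P(t+\mu\tau)$, whose Hamiltonian is $H(t+\mu\tau)$.

Let $t_*=-u_1\tau/2$. For $t\le t_*$, the mean control parameter of each system is at most $-u_1/4$. If $W_0$ is small, both Hamiltonians then have a gap of order one for every sample. Both are constant initially. They coincide near $t_*$ and from then on until $t=u_1\tau/8$.

The operators $\Pi_n(t_*)$ depend only on the Hamiltonian near $t_*$, so they are the same for the two systems. The contour integrals for $\Pi_n$ show that $\dot\Pi_n$ and $\partial\dot\Pi_n$ are $O(\tau^{-n-1})$. By Eq.~\eqref{nenciu2}, the two states differ at $t_*$ by less than any power of $1/\tau$. Their common unitary evolution preserves the norm of this difference. Applying $\partial$ to the equations of motion, as in the derivation of Eq.~\eqref{rem}, costs only powers of $\tau$. It also gives $\|\partial P\|,\|\partial P^\mu\|\lesssim\tau$. For every probe and every $N$, uniformly in the sample and in $|t|\le u_1\tau/8$, we conclude that
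\begin{equation}\label{shift}
O^\mu_x(t)=O_x(t+\mu\tau)+O(\tau^{-N}).
\end{equation}

Now fix $t$. The shift by $\mu/W$ can be moved from the probe to the product density of the $L^2$ variables. Differentiating that density gives
\begin{equation}
\frac{d}{d\mu}\EE O_0^\mu=\frac1W\,\EE\big[O_0^\mu\,\Xi\big],\qquad\Xi=-\sum_{y\in\text{supercell}}\frac{\varpi'(\omega_y)}{\varpi(\omega_y)} ,
\end{equation}
where $\EE\,\Xi=0$ and $\EE\,\Xi^2=IL^2$. By translation invariance we may replace $O_0^\mu$ by its average over the supercell. That average has standard deviation $\ell^\mu/L$, where $\ell^\mu$ is the integrated correlation length of $O^\mu$. The Cauchy-Schwarz inequality gives the Cram\'er-Rao bound
\begin{equation}
\Big|\frac{d}{d\mu}\EE O_0^\mu\Big|\le\frac{\sqrt I}{W}\,\ell^\mu .
\end{equation}
By Eq.~\eqref{shift}, $\ell^\mu=\ell(t+\mu\tau)+O(L\tau^{-N})$. Both $L$ and $1/W$ are bounded by powers of $\tau$, and $N$ is arbitrary. Integrating from $\mu=0$ to $\mu=(t'-t)/\tau$ and using Eq.~\eqref{shift} once more gives Eq.~\eqref{ineq}.

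\end{document}
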